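# A short proof of the big Picard theorem for admissible families of stable minimal models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shentu proved that the base of a strictly birationally admissible family of stable minimal models with quasi-finite classifying map is Picard, Borel and Brody hyperbolic. We give a short proof of the full theorem. We construct one relative pluricanonical form with bounded fibre integrals and pull it back to the punctured disc. There, Griffiths' curvature formula and the maximum principle finish the proof. We never extend a Hodge bundle over a boundary, and we need neither a Torelli theorem nor Nevanlinna theory.

## 1. Introduction

### 1.1. The theorem

We work over $\mathbb C$. Write $\mathbb D$ for the unit disc and $\mathbb D^*=\mathbb D\setminus\{0\}$.

Let $\mathscr M=\mathscr M_{\rm slc}(d,\Phi_c,\Gamma,\sigma)$ be Birkar's moduli stack of stable minimal models [Bi]. We use only the following facts about it.

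- It is a proper Deligne–Mumford stack. Its points are triples $(X,B),A$, where $\dim X=d$ and the divisors $A,B\ge0$ have coefficients in $c\mathbb Z$.
- If $(X,B),A\to S$ is a family of such triples over a variety, then $(X,B+\epsilon A)\to S$ is a *stable family* for all small rational $\epsilon>0$. That is, it is a flat projective family of slc pairs, and $K_{X/S}+B+\epsilon A$ is $\mathbb Q$-Cartier and relatively ample.

A *simple normal crossing (snc) family* $(X',\Delta')\to S$ is locally of the form $X'=\{x_1\cdots x_a=0\}$, $\operatorname{Supp}\Delta'=X'\cap\{y_1\cdots y_e=0\}$, where the $x_i,y_j$ belong to a system of relative coordinates on a scheme smooth over $S$.

The family $(X,B),A\to S$ is *strictly birationally admissible* if there are a projective snc family $(X',\Delta')\to S$ and a rational map $\alpha:X\dashrightarrow X'$ over $S$ that restricts to a log birational map on every fibre. The last condition means that each $\alpha_s$ is birational and is resolved by semi-log resolutions $p:R\to X_s$ and $p':R\to X'_s$ with
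$$p^*(K_{X_s}+B_s+A_s)+E=p'^*(K_{X'_s}+\Delta'_s)+E', \tag{1}$$
where $E\ge0$ is $p$-exceptional and $E'\ge0$ is $p'$-exceptional. This property is preserved by base change. The definition covers both formulations in [S3], where the model is snc in the introduction and log smooth in §3.

**Theorem** (Shentu [S3, Theorem 1.1]). *Let $S$ be a quasi-projective variety carrying a strictly birationally admissible family whose classifying map $S\to\mathscr M$ is quasi-finite.*

1. *Let $\overline S$ be a projective variety containing $S$ as a Zariski open subset. Every holomorphic map $\gamma:\mathbb D^*\to\overline S$ with $0\notin\overline{\gamma^{-1}(\overline S\setminus S)}$ extends holomorphically to $\mathbb D$.*
2. *Every holomorphic map from a reduced scheme of finite type to $S$ is algebraic.*
3. *Every holomorphic map $\mathbb C\to S$ is constant.*

### 1.2. Previous work

Viehweg and Zuo [VZ] proved Brody hyperbolicity for families of canonically polarized manifolds. Popa, Taji and Wu [PTW] and Deng [De] extended this to other smooth families, and Wei and Wu [WW] treated log smooth families. Deng, Lu, Sun and Zuo [DLSZ] proved the big Picard theorem for smooth polarized families with semiample canonical bundle. Shentu treated log canonical stable minimal models in [S1].

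To my knowledge, the only proof of the full theorem is that of [S2, S3]. The paper [S2] builds a logarithmic Viehweg–Zuo Higgs sheaf from an admissible variation of mixed Hodge structure on Borel–Moore cohomology. The paper [S3] turns this sheaf into a Finsler metric, using the Cattani–Kaplan–Schmid norm estimates and Deng's generic Torelli theorem. It then applies the Nevanlinna-theoretic criterion of [DLSZ].

### 1.3. What is new

The contribution of this paper is a simpler proof, consisting of the two propositions below.

A *log smooth family* $g:(Y,D)\to S$ is a proper submersion of complex manifolds, with a reduced divisor $D$ given locally by $y_1\cdots y_e=0$ in relative coordinates $y_1,\dots,y_n$. We assume $n\geq1$ and allow disconnected fibres. A relative pluricanonical form $\varphi=a\,(dy_1\wedge\dots\wedge dy_n)^{m}$ defines on each fibre the measure
$$|\varphi|^{2/m}=|a|^{2/m}\prod_j i\,dy_j\wedge d\bar y_j .$$
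We use the same notation for forms with values in a Hermitian line bundle.

**Proposition A.** *Let $g:(Y,D)\to\mathbb D^*$ be a log smooth family with $Y$ Kähler, and let $\varphi$ be a nonzero section of $K_{Y/\mathbb D^*}^{m}((m-1)D)$, where $m\ge1$. Let $F:\mathbb D^*\to\mathbb C^{N+1}\setminus\{0\}$ be holomorphic. Suppose that, for some $\delta>0$,*
$$\sup_{z\in\mathbb D^*}\ |F(z)|^{\delta}\int_{Y_z}|\varphi|^{2/m}<\infty .$$
*Then $[F]:\mathbb D^*\to\mathbb P^N$ extends holomorphically to $\mathbb D$.*

**Proposition B.** *Let $S$ be a smooth connected quasi-projective variety of positive dimension, carrying a strictly birationally admissible family with generically finite classifying map. Let $j:S\to\mathbb P^N$ be a morphism, and give $L=j^*\mathcal O(1)$ the Fubini–Study metric. Then there are a projective log smooth family $g:(Y,D)\to S$, integers $m,q\ge1$, and a nonzero algebraic section $\varphi$ of $K_{Y/S}^{m}((m-1)D)\otimes g^*L^{-q}$ such that*
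$$\sup_{s\in S}\int_{Y_s}|\varphi|^{2/m}<\infty .$$

The main steps of the earlier proof are replaced as follows.

| In [S2, S3] | Here |
|---|---|
| Variations of mixed Hodge structure and their admissibility | The form is integrable, so pure Hodge structures suffice |
| Canonical extensions, logarithmic poles and asymptotic norm estimates | Two direct estimates, both reducing to the integrability of $\lvert y\rvert^{2/m-2}$ |
| Generic Torelli theorem | Not needed: the Higgs field may annihilate the form |
| Finsler metric and logarithmic derivative lemma | The maximum principle and a count of zeros |

Several ideas are borrowed. The cyclic cover and the comparison of Kodaira–Spencer maps come from [VZ]. Combining iterated Kodaira–Spencer norms with weights goes back to Schumacher [Schu] and To–Yeung [TY], and was adapted to Viehweg–Zuo sheaves in [De]. The maximum principle argument is that of Ahlfors [Ah]. Making the form integrable is in the spirit of the reduction from lc to klt pairs in [PX].

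### 1.4. Quoted results

Besides resolution of singularities and textbook material, we use the following.

**(I) Positivity** [KP, Theorem 7.1]. Let $(X,\Delta)\to T$ be a stable family over a smooth projective variety. Assume it has maximal variation: over a dense open subset of $T$, each isomorphism class of fibres occurs finitely often. Then, for some $r\geq1$, the relative log canonical divisor of the $r$-th fibre power is big on some irreducible component.

**(II) Inversion of adjunction** [Ko, 4.55]. If $f:(X,\Delta)\to T$ is a stable family, $T$ is smooth, and $E_T\subset T$ is an snc divisor, then $(X,\Delta+f^*E_T)$ is slc.

**(III) Toroidal resolution** [ADK, Theorem 1.1]. Let $X\to T$ be a dominant morphism of integral projective varieties, and let $Q\subsetneq X$ be closed. There are birational morphisms $W\to X$ and $T'\to T$ from smooth projective varieties, and snc divisors $E_W,E_{T'}$, such that the induced map $h:W\to T'$ is a toroidal morphism and $E_W$ contains the preimages of $Q$ and $E_{T'}$. In particular, since $h$ is locally monomial, the sheaf $\Omega_W^1(\log E_W)/h^*\Omega^1_{T'}(\log E_{T'})$ is locally free.

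**(IV) Griffiths' curvature formula** (see [Schm, Lemma 7.18]). Consider a polarized real variation of Hodge structure over an open subset of $\mathbb C$. Let $\theta$ be its Higgs field in the direction $\partial/\partial z$. Every holomorphic section $e$ of a Hodge bundle $\operatorname{Gr}_F^p$ satisfies, where $e\ne0$,
$$\partial_z\partial_{\bar z}\log\|e\|^2\ \ge\ \frac{\|\theta^*e\|^2-\|\theta e\|^2}{\|e\|^2}.$$

**(V) Testing on curves** [JK, Theorem 1.5]. If every holomorphic map from a smooth affine curve to a variety $S$ is algebraic, then so is every holomorphic map from a reduced scheme of finite type to $S$.

The earlier proof also uses (IV), the paper [JK], and the positivity theory of Fujino and Kovács–Patakfalvi behind (I), which has its own Hodge-theoretic foundations. Results (I)–(III) say nothing about hyperbolicity: they apply equally to stable families over $\mathbb P^1$.

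## 2. Hodge norms on the punctured disc

Keep the notation of Proposition A. After replacing $Y$ by a component on which $\varphi\not\equiv0$, we assume that $Y$ is connected.

**Lemma.** *There are a closed discrete set $\Sigma\subset\mathbb D^*$ and smooth functions $a_0,\dots,a_n\ge0$ on $\mathbb D^*\setminus\Sigma$ with the following properties, where $a_{n+1}=0$.*

(a) *$a_0(z)=m\int_{Y_z}|\varphi|^{2/m}$.*

(b) *Wherever $a_k>0$, we have $a_{k-1}>0$ and*
$$\partial_z\partial_{\bar z}\log a_k\ \ge\ \frac{a_k}{a_{k-1}}-\frac{a_{k+1}}{a_k}. \tag{2}$$
*For $k=0$, the assertion is (2) without the first term on the right.*

(c) *Each $a_k$ is bounded near every point of $\Sigma$.*

**Proof.** *The cyclic cover.* Put $M=K_{Y/\mathbb D^*}(D)$, so that $\varphi$ is a section of $M^m$ vanishing on $D$. Let $Z$ be the canonical resolution [BM] of the reduced complex space $\{u\in M: u^m=\varphi\}$. It comes with maps $\pi:Z\to Y$ and $h=g\circ\pi$, and with a tautological section $u$ of $\pi^*M$.

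The resolution is an isomorphism where $u\neq0$. Over relatively compact sets it is a finite sequence of blow-ups. Hence $h^{-1}(V)$ is Kähler for every disc $V\Subset\mathbb D^*$.

Let $\Sigma$ consist of the critical values of $h$ and the points $z$ for which $u$ vanishes on a component of $Z_z$. Since $h$ is proper and $u$ is nonzero on every component of $Z$, this set is closed and discrete. For $z\notin\Sigma$, the fibre $Z_z$ is smooth, and $Z_z\to Y_z$ is an $m$-sheeted covering outside sets of measure zero.

*The cohomology classes.* Over $\mathbb D^*\setminus\Sigma$, the Higgs field $\theta$ of $R^nh_*\mathbb R$ is, up to sign, the connecting homomorphism of
$$0\to\Omega^{p-1}_{Z/\mathbb D^*}\xrightarrow{dz\wedge}\Omega^p_Z\to\Omega^p_{Z/\mathbb D^*}\to0. \tag{3}$$
This is its usual description as cup product with the Kodaira–Spencer class [Vo, §10.2]. Put $\mathcal G^p=\Omega^p_{Y/\mathbb D^*}(\log D)\otimes M^{-1}$. Since $g$ is log smooth, there is an exact sequence of vector bundles on **all** of $Y$:
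$$0\to\mathcal G^{p-1}\xrightarrow{dz\wedge}\Omega^p_Y(\log D)\otimes M^{-1}\to\mathcal G^p\to0. \tag{4}$$

The pull-back of a logarithmic form has at most simple poles along the components of $\pi^{-1}(D)$, and $u$ vanishes on these components. So $\xi\mapsto u\,\pi^*\xi$ maps (4) to (3).

Start with $1\in H^0(Y,\mathcal G^n)=H^0(Y,\mathcal O_Y)$ and apply the connecting homomorphisms of (4) $k$ times. This gives a class in $H^k(Y,\mathcal G^{n-k})$. Represent it by a smooth $\mathcal G^{n-k}$-valued $(0,k)$-form $\beta_k$ on $Y$.

Let $e_0=u\,\pi^*1$, a relative holomorphic $n$-form, and put $e_k=\theta^ke_0$. By naturality of connecting homomorphisms,
$$e_k(z)=\pm\big[u\,\pi^*\beta_k|_{Z_z}\big]\in H^{n-k,k}(Z_z)\qquad(z\notin\Sigma). \tag{5}$$
Define
$$a_k(z)=\Big|\int_{Z_z}e_k\wedge\overline{e_k}\,\Big|.$$
Since $e_0^m=\pi^*\varphi$, property (a) holds.

*Proof of* (b). Take any Kähler form on $h^{-1}(V)$, where $V\Subset\mathbb D^*$ is a disc. Its fibrewise class is flat, so cup product with this class commutes with $\theta$. The cup product kills $e_0$ for reasons of type. Hence every $e_k$ is primitive, and $a_k=\|e_k\|^2$ in the polarized variation of primitive cohomology.

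For $k\ge1$,
$$a_k=\langle e_{k-1},\theta^*e_k\rangle\le\sqrt{a_{k-1}}\,\|\theta^*e_k\|.$$
Together with (IV), this proves (b).

*Proof of* (c). The Hodge norm of a primitive class of degree $n$ is the $L^2$ norm of its harmonic representative. That representative minimizes the $L^2$ norm in its Dolbeault class. So (5) gives, for $z\in V\setminus\Sigma$,
$$a_k(z)\le\|u\,\pi^*\beta_k\|^2_{L^2(Z_z)}\quad\text{for every Kähler form on }h^{-1}(V). \tag{6}$$
The left side does not depend on the Kähler form. We use $\omega_\eta=\pi^*\omega+\eta\,\omega'$ with $\eta>0$, where $\omega$ is a Kähler form on $Y$ and $\omega'$ is one on $h^{-1}(V)$.

Put $p=n-k$. By a partition of unity, write $\beta_k$ over $\overline V$ as a finite sum $\sum_j\xi_j\wedge\chi_j$. Here $\xi_j$ is a holomorphic section of $\mathcal G^p$ on a chart $(z,y_1,\dots,y_n)$ in which $D=\{y_1\cdots y_e=0\}$, and $\chi_j$ is a smooth $(0,k)$-form with compact support $K_j$ in that chart. Put $\zeta_j=u\,\pi^*\xi_j$.

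Since $\omega_\eta\ge\pi^*\omega$, the pointwise norm of $\pi^*\chi_j$ is bounded independently of $\eta$ and $z$. For a $(p,0)$-form $\zeta$ on $Z_z$, we have $|\zeta|^2\,\omega_\eta^n/n!=i^{p^2}\zeta\wedge\bar\zeta\wedge\omega_\eta^k/k!$. Therefore (6) yields
$$a_k(z)\le C\sum_j\int_{Z_z\cap\pi^{-1}(K_j)}i^{p^2}\zeta_j\wedge\bar\zeta_j\wedge\omega_\eta^k,$$
with $C$ independent of $\eta$ and of $z\in V\setminus\Sigma$.

For fixed $z$, the right side is a polynomial in $\eta$, because the $\zeta_j$ are holomorphic. Let $\eta\to0$. Each integrand becomes the pull-back of a measure on $Y_z$.

In a local frame of $M$, the coefficients of $\xi_j$ are $O(|y_1\cdots y_e|^{-1})$, while $|u|^2=O(|y_1\cdots y_e|^{2/m})$. The measure on $Y_z\cap K_j$ is therefore at most
$$C'\,|y_1\cdots y_e|^{2/m-2}$$
times Lebesgue measure in $y$, with $C'$ independent of $z$. This function is locally integrable, which proves (c). ∎

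## 3. Proof of Proposition A

Put $b_k=|F|^\delta a_k$. After multiplying $F$ by a constant, we have $b_0\le1$. Since $\log|F|$ is subharmonic, the $b_k$ also satisfy (2).

**Step 1: $b_k=O(|z|^{-2k})$ as $z\to0$.** On $\mathbb D^*\setminus\Sigma$ define
$$G=\max_{1\le k\le n}(k!\,b_k)^{1/k}.$$
Then $b_j\le G^j/j!$ for $0\le j\le n+1$. At a point where $G>0$ and the index $k$ attains the maximum, (2) gives
$$\frac1k\,\partial_z\partial_{\bar z}\log b_k\ \ge\ \frac1k\Big(\frac Gk-\frac G{k+1}\Big)\ \ge\ \kappa G,\qquad \kappa=\frac1{n^2(n+1)}. \tag{7}$$

Fix $z_0\notin\Sigma$ with $0<|z_0|<1/2$. Let $\overline V$ be the closed disc with centre $z_0$ and radius $r=|z_0|/2$, and put $w=(r^2-|z-z_0|^2)^2$. In the interior, $\partial_z\partial_{\bar z}\log w=-2r^2/w$.

Choose a polynomial $P$ whose zero set is the finite set $\Sigma\cap\overline V$, with $|P|\le1$ on $\overline V$. For $\eta>0$, property (c) shows that
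$$\Psi=G\,w\,|P|^\eta$$
extends continuously to $\overline V$ and vanishes on $\Sigma\cap\overline V$ and on the boundary.

Suppose that $\Psi$ attains a positive maximum at $z_1$, and let $k$ attain the maximum defining $G(z_1)$. The function $(k!\,b_k)^{1/k}w|P|^\eta$ is at most $\Psi$ and equals it at $z_1$. So its logarithm, which is smooth near $z_1$, has a local maximum there. By (7),
$$0\ge\kappa G(z_1)-2r^2/w(z_1).$$
Thus $\Psi\le2r^2/\kappa$ in all cases. Evaluating at $z_0$ and letting $\eta\to0$ gives $G(z_0)\le 8/(\kappa|z_0|^2)$. This proves Step 1.

**Step 2: counting zeros.** Let $\ell\ge0$ be the largest index with $a_\ell\not\equiv0$; it exists by (a). By (2), the function
$$v=\log a_\ell+2\ell\log|z|$$
is subharmonic on $\mathbb D^*\setminus\Sigma$, and $v\not\equiv-\infty$. By (c), it extends subharmonically to $\mathbb D^*$. By Step 1, $v+\delta\log|F|$ is bounded above near $0$.

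Let $f\not\equiv0$ be a linear combination of the components $F_0,\dots,F_N$ of $F$. Then $v+\delta\log|f|$ is subharmonic and bounded above near $0$, so it extends subharmonically to $\mathbb D$. Its Riesz measure is finite on $\{|z|\le1/2\}$ and has mass at least $\delta$ at each zero of $f$. Hence $f$ has only finitely many zeros in $\{0<|z|\le1/2\}$.

We may assume $F_0\not\equiv0$. Each quotient $F_i/F_0$ is then holomorphic on a small punctured disc, where it is either constant or takes every value finitely often. By the Casorati–Weierstrass and Baire theorems, a function with an essential singularity takes some value infinitely often. So every $F_i/F_0$ is meromorphic at $0$, and $[F]$ extends. ∎

## 4. Proof of Proposition B

**Step 1: a big divisor on a compact family.** There is a finite surjection from a scheme onto $\mathscr M$ [LM, Théorème 16.6], and this scheme is proper. Take a component of its fibre product with $S$ that dominates $S$, then compactify and resolve. We obtain a smooth projective variety $T$ and a dominant generically finite map $\tau:T\dashrightarrow S$ such that $j\circ\tau$ is a morphism and the pulled-back family extends over $T$. We also write $L$ for $(j\circ\tau)^*\mathcal O(1)$.

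Fix a small rational $\epsilon\in(0,1]$. With boundary $B+\epsilon A$, the family over $T$ is stable. It has maximal variation, since a divisor can be written in only finitely many ways as $B+\epsilon A$ with the coefficients of $A$ and $B$ in $c\mathbb Z_{\ge0}$.

By (I), it has an $r$-th fibre power
$$f:(\mathcal X,\Delta)\to T$$
such that $K_{\mathcal X/T}+\Delta$ is big on some component $\mathcal X_0$. This is again a stable family, of relative dimension $n=rd\ge1$.

**Step 2: choosing a form.** Apply (III) to $\mathcal X_0\to T$. For $Q$, take the points of $\mathcal X_0$ that lie in $\operatorname{Supp}\Delta$ or at which $f$ is not smooth. Replace $T$ by the resulting modification and $\mathcal X$ by its pull-back. We get a toroidal morphism $h:(W,E_W)\to(T,E_T)$ and a $T$-morphism $\mu:W\to\mathcal X$, birational onto a component. The divisor $\mu^*(K_{\mathcal X/T}+\Delta)$ is big.

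By (II), the pair $(\mathcal X,\Delta+f^*E_T)$ is slc. Along $\mu(W\setminus E_W)$ it is smooth with empty boundary. So the components of $E_W$ have discrepancy at least $-1$, and all other prime divisors of $W$ have discrepancy at least $0$. Equivalently,
$$\mu^*(K_{\mathcal X/T}+\Delta)\ \le\ K^{\log}:=K_W+E_W-h^*(K_T+E_T). \tag{8}$$

By Kodaira's lemma, for a sufficiently divisible $l>0$ there is a nonzero section $\psi$ of
$$\mathcal O_W\big(l\mu^*(K_{\mathcal X/T}+\Delta)-E_W\big)\otimes h^*L^{-1}.$$
By (8), $\psi$ is also a section of $\mathcal O_W(lK^{\log})\otimes h^*L^{-1}$ that vanishes on $E_W$.

**Step 3: its fibre integrals are bounded.** Fix a point of $W$ and algebraic local coordinates $x_a$ centred there, with $E_W=\{x_1\cdots x_e=0\}$. The sheaf $\Omega^1_W(\log E_W)/h^*\Omega^1_T(\log E_T)$ is locally free of rank $n$, with determinant $\mathcal O_W(K^{\log})$. So some $n$ of the forms
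$$dx_a/x_a\quad(a\le e),\qquad dx_a\quad(a>e)$$
give a local frame. Let $I$ be the set of their indices.

Take a small Euclidean neighbourhood $U$ of the point, on which all $|x_a|<1$. Since $\psi$ vanishes on $E_W$, on the fibres of $U\setminus E_W$ we have
$$|\psi|^{2/l}\le C\prod_{a\in I}|x_a|^{2/l-2}\,i\,dx_a\wedge d\bar x_a .$$
The rational map $(h,(x_a)_{a\in I}):W\dashrightarrow T\times\mathbb C^n$ is étale on $U\setminus E_W$. It is therefore at most $\nu$-to-one there, where $\nu$ is its degree. Hence, for all $t$,
$$\int_{W_t\cap U\setminus E_W}|\psi|^{2/l}\le C\nu\Big(\int_{|x|<1}|x|^{2/l-2}\,i\,dx\wedge d\bar x\Big)^n<\infty.$$
Finitely many such sets $U$ cover $W$. So there is a constant $C_1$ such that
$$\int_{W_t}|\psi|^{2/l}\le C_1\qquad\text{for general }t\in T. \tag{9}$$

**Step 4: the log smooth model.** We now use admissibility. Let $Y_1$ be the normalization of $X'$, and let $D_1$ be the reduced preimage of $\operatorname{Sing}X'\cup\operatorname{Supp}\Delta'$. Since $S$ is smooth, the local equations of an snc family show that $(Y_1,D_1)\to S$ is log smooth. Let $g:(Y,D)\to S$ be its $r$-th fibre power.

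For each $s$, the map $\alpha_s$ identifies the components of $X_s^r$ birationally with those of $Y_s$. Give $X_s^r$ the product boundary $\Delta_s$ induced by $B_s+\epsilon A_s$. We claim:

> $(*)$ A section of the pull-back of $l(K_{X_s^r}+\Delta_s)$ to the normalization of a component of $X_s^r$, viewed as a rational pluricanonical form on the corresponding component of $Y_s$, has no poles outside $D_s$.

Indeed, (1) implies
$$p^*(K_{X_s}+B_s+\epsilon A_s)\le p'^*(K_{X'_s}+\Delta'_s)+E'.$$
Since $E'$ is $p'$-exceptional, this proves $(*)$ for $r=1$. The general case follows by the Künneth formula.

**Step 5: taking the norm.** The maps $\mu,\tau,\alpha$ give a generically finite rational map $\rho:W\dashrightarrow Y$ lying over $\tau$. Replace $Y$ by the connected component that $\rho$ dominates. Put $q=\deg\rho$ and $m=lq$.

At general points, $\rho$ and $\tau$ are étale and identify the relative canonical bundles. So the norm
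$$\varphi(y)=\prod_{\rho(w)=y}\psi(w)$$
is a nonzero rational section of $K_{Y/S}^m\otimes g^*L^{-q}$.

Let $s\in S$ be general. Every component of every fibre $W_t$ with $\tau(t)=s$ maps birationally onto a component of $X_s^r$, and hence onto one of $Y_s$. Thus, on each component of $Y_s$, the form $\varphi$ is a product of $q$ forms as in $(*)$. In particular, $\varphi|_{Y_s}$ has no poles outside $D_s$. The inequality of arithmetic and geometric means and (9) give
$$\int_{Y_s}|\varphi|^{2/m}\le\frac1q\sum_{\tau(t)=s}\int_{W_t}|\psi|^{2/l}\le C_1\deg\tau . \tag{10}$$

It remains to bound the poles of $\varphi$ on $Y$. Suppose that $\varphi$ has a pole along a prime divisor $P$.

- If $P$ dominates $S$, restriction to a general fibre shows that $P\subset D$. The pole has order at most $m-1$, since the integral in (10) is finite.
- If $P$ does not dominate $S$, then $P$ is a component of the preimage of a divisor of $S$, because $g$ is smooth. In a product chart around a general point of $P$, the coefficient of $\varphi$ tends uniformly to infinity as $s$ approaches that divisor. This contradicts (10).

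So $\varphi$ is a regular section of $K_{Y/S}^m((m-1)D)\otimes g^*L^{-q}$. By Fatou's lemma, the bound in (10) holds for every $s\in S$. ∎

## 5. Proof of the theorem

**Part 1.** Embed $\overline S$ in $\mathbb P^N$. After shrinking and rescaling the disc, we may assume that $\gamma(\mathbb D^*)\subset S$. We may also assume that $\gamma$ is nonconstant.

The Zariski closure of its image in $S$ is irreducible. Let $\widetilde S$ be a projective resolution of this closure, and let $j:\widetilde S\to\mathbb P^N$ be the induced map. The map $\gamma$ lifts to $\widetilde S$ outside a discrete set, and across that set because the resolution is a projective morphism. The lift $\tilde\gamma:\mathbb D^*\to\widetilde S$ has Zariski dense image.

The family pulled back to $\widetilde S$ is strictly birationally admissible, and its classifying map is generically finite. Apply Proposition B and pull back $(Y,D)$ and $\varphi$ by $\tilde\gamma$. The resulting family over $\mathbb D^*$ is log smooth. Its total space is Kähler, being a submanifold of the product of $\mathbb D^*$ with a projective space. The form $\tilde\gamma^*\varphi$ is nonzero by Zariski density.

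Holomorphic line bundles on $\mathbb D^*$ are trivial. Hence $\gamma=[F]$ for a holomorphic map $F:\mathbb D^*\to\mathbb C^{N+1}\setminus\{0\}$, which is a frame of $\gamma^*\mathcal O(-1)$ of norm $|F|$. Write $\tilde\gamma^*\varphi=\varphi_0\otimes F^{\otimes q}$. The bound in Proposition B becomes
$$\sup_{z\in\mathbb D^*}\ |F(z)|^{2q/m}\int_{Y_{\tilde\gamma(z)}}|\varphi_0|^{2/m}<\infty .$$
By Proposition A, $\gamma$ extends to a holomorphic map $\mathbb D\to\mathbb P^N$. Its image lies in the closed set $\overline S$.

**Part 2.** By Part 1, a holomorphic map from a smooth affine curve to $S$ extends to a holomorphic map from the smooth compactification of the curve to $\overline S$. It is therefore algebraic by Chow's theorem. Now apply (V).

**Part 3.** Let $\gamma:\mathbb C\to S$ be holomorphic. Following [JK], consider $z\mapsto\gamma(e^z)$. By Part 1, this map has a limit in $\overline S$ as $z\to\infty$. It is also periodic, so it is constant. Hence $\gamma$ is constant. ∎

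## References

- [ADK] D. Abramovich, J. Denef, K. Karu, *Weak toroidalization over non-closed fields*, Manuscripta Math. 142 (2013), 257–271.
- [Ah] L. Ahlfors, *An extension of Schwarz's lemma*, Trans. Amer. Math. Soc. 43 (1938), 359–364.
- [Bi] C. Birkar, *Moduli of algebraic varieties*, arXiv:2211.11237.
- [BM] E. Bierstone, P. Milman, *Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant*, Invent. Math. 128 (1997), 207–302.
- [De] Y. Deng, *On the hyperbolicity of base spaces for maximally variational families of smooth projective varieties* (with an appendix by D. Abramovich), J. Eur. Math. Soc. 24 (2022), 2315–2359.
- [DLSZ] Y. Deng, S. Lu, R. Sun, K. Zuo, *Picard theorems for moduli spaces of polarized varieties*, arXiv:1911.02973.
- [JK] A. Javanpeykar, R. Kucharczyk, *Algebraicity of analytic maps to a hyperbolic variety*, Math. Nachr. 293 (2020); arXiv:1806.09338.
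- [Ko] J. Kollár, *Families of varieties of general type*, Cambridge University Press, 2023.
- [KP] S. Kovács, Zs. Patakfalvi, *Projectivity of the moduli space of stable log-varieties and subadditivity of log-Kodaira dimension*, J. Amer. Math. Soc. 30 (2017), 959–1021.
- [LM] G. Laumon, L. Moret-Bailly, *Champs algébriques*, Springer, 2000.
- [PTW] M. Popa, B. Taji, L. Wu, *Brody hyperbolicity of base spaces of certain families of varieties*, Algebra Number Theory 13 (2019), 2205–2242.
- [PX] Zs. Patakfalvi, C. Xu, *Ampleness of the CM line bundle on the moduli space of canonically polarized varieties*, arXiv:1503.08668.
- [Schm] W. Schmid, *Variation of Hodge structure: the singularities of the period mapping*, Invent. Math. 22 (1973), 211–319.
- [Schu] G. Schumacher, *Positivity of relative canonical bundles and applications*, Invent. Math. 190 (2012), 1–56.
- [S1] J. Shentu, *Hyperbolicity of the base of an admissible family of log canonical stable minimal models*, arXiv:2302.09828.
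- [S2] J. Shentu, *Stratified hyperbolicity of the moduli stack of stable minimal models, I*, arXiv:2506.17537.
- [S3] J. Shentu, *Stratified hyperbolicity of the moduli stack of stable minimal models, II: Big Picard theorem and the stratified Brody hyperbolicity*, arXiv:2506.19218.
- [TY] W.-K. To, S.-K. Yeung, *Finsler metrics and Kobayashi hyperbolicity of the moduli spaces of canonically polarized manifolds*, Ann. of Math. 181 (2015), 547–586.
- [Vo] C. Voisin, *Hodge theory and complex algebraic geometry I*, Cambridge University Press, 2002.
- [VZ] E. Viehweg, K. Zuo, *On the Brody hyperbolicity of moduli spaces for canonically polarized manifolds*, Duke Math. J. 118 (2003), 103–150.
- [WW] C. Wei, L. Wu, *Hyperbolicity for log smooth families with maximal variation*, Int. Math. Res. Not. (2023), no. 1, 708–743.
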